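\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\FQ}{\mathbb F_Q}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\,:\,}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
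\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\title{One-weight sum-rank metric codes with few blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neri, Santonastaso and Zullo proved that a $2$-dimensional one-weight maximum sum-rank distance (MSRD) code has at least $q+1$ blocks, and they found the block lengths in case of equality. We remove the hypotheses on the dimension and on the distance. Consider any $\F_{q^m}$-linear one-weight code of dimension $k\geq2$ none of whose blocks is a rank-metric simplex code. We show that it has at least $q+1$ blocks, and for $q\geq3$ we classify the extremal codes up to equivalence. If $k\geq3$, then it has at least $q^2-q+1$ blocks, with equality exactly for the codes given by partitions of $\PG(2,q^2)$ into Baer subplanes. If it has constant rank-profile, then it has at least $(q-1)(q^{km/2}+1)/(q^m-1)$ blocks, and this is asymptotically sharp for even $k$. Finally, we show that the last bound does not extend to all one-weight codes: for $q=2$ and every fixed $k$, polynomially many blocks in $m$ suffice.
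\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum-rank weight of a vector over $\F_{q^m}$ is obtained by cutting the vector into $t$ blocks and adding their $\Fq$-ranks. The resulting metric contains the Hamming and the rank metric as special cases, and it is used in multishot network coding and in distributed storage; see the survey \cite{MSK}. Its best known optimal codes are the linearized Reed-Solomon codes of Mart\'inez-Pe\~nas \cite{MP18}.

In the two special cases, linear codes with a single nonzero weight are classified. In the Hamming metric they are repetitions of simplex codes \cite{Bon}. In the rank metric, the only nondegenerate one of dimension $k\geq2$ is the simplex code of length $km$ \cite{Ran,ABNR}. Neri, Santonastaso and Zullo \cite{NSZ} described sum-rank metric codes by tuples of $\Fq$-subspaces and found many more one-weight codes, among them the $2$-dimensional doubly-extended linearized Reed-Solomon codes and the $n$-simplex codes. They proved that a $2$-dimensional one-weight MSRD code has $t\geq q+1$ blocks, and that equality forces the block lengths $(m,\ldots,m,1,1)$ when $q\geq3$ \cite[Corollary 7.2 and Theorem 7.4]{NSZ}. They asked what more can be said about the extremal codes, and what happens for $k\geq3$ \cite[Problem 8.1]{NSZ}.

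Later work on the MSRD case \cite{MP23,MZ} led to the theorem of Astore and Zullo that one-weight MSRD codes of dimension three do not exist \cite{AZ}. Outside the MSRD case, Mushrraf and Zullo \cite{MZ} classified the codes in which each block has constant rank. Borello and Zullo \cite{BZ} obtained one-weight codes from partitions of projective spaces into scattered linear sets, and showed that every code can be extended to a one-weight code. In view of the last result, a classification can only be expected under a restriction such as a small number of blocks. To our knowledge, the least number of blocks of a one-weight code has not been determined without the MSRD hypothesis.

\bigskip
\noindent\textbf{Our contribution.} Blocks that are rank-metric simplex codes can be added or deleted without affecting the one-weight property, so we consider \emph{reduced} codes, which have no such block. Let $\C$ be a reduced one-weight code of dimension $k\geq2$ with $t$ blocks of arbitrary lengths. Our main result, Theorems \ref{thm:two} and \ref{thm:three} together, is the following.
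\begin{itemize}
\item We always have $t\geq q+1$. If $q\geq3$ and $t\leq2q-2$, then $t=q+1$, $k=2$, and $\C$ belongs to an explicit list. The list arises from the doubly-extended linearized Reed-Solomon code by choosing a field automorphism separately in each long block, and by dualizing any of the two short blocks.
\item If $k\geq3$, then $t\geq q^2-q+1$. Equality holds if and only if $k=3$, $m=2$ and $\C$ comes from a partition of $\PG(2,q^2)$ into Baer subplanes.
\end{itemize}
For constant rank-profile codes, Theorem \ref{thm:profile} gives the bound
\begin{equation}\label{eq:intro}
t\geq (q-1)\frac{q^{km/2}+1}{q^m-1},
\end{equation}
and Theorem \ref{thm:partition} attains it asymptotically for even $k$. In comparison, the $n$-simplex codes have $(q^{km}-1)/(q^m-1)$ blocks. Every reduced one-weight code with $k=2$, with $m=1$, or with $(k,m)=(3,2)$ satisfies \eqref{eq:intro}, so one may expect it to hold in general. This is false. In Theorem \ref{thm:binary} we construct, for $q=2$, $m\geq6$ and every $k\geq 2$, reduced one-weight codes with at most $(8m+8)^{(k^3+5k)/6}$ blocks. We know of no earlier family of reduced one-weight codes of dimension at least three whose number of blocks is subexponential in $m$.

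\bigskip
\noindent\textbf{Outline.} Section \ref{sec:prel} sets up the geometric language. Section \ref{sec:two} treats dimension two, Section \ref{sec:profile} constant rank-profile codes, and Section \ref{sec:three} dimension at least three. The construction for $q=2$ is in Section \ref{sec:binary}. Section \ref{sec:end} lists what remains open.

\bigskip
\noindent\textbf{Notation.} Throughout, $q$ is a prime power, $m\geq1$, $Q\coloneqq q^m$, and $V\coloneqq\FQ^k$ with $k\geq2$. We put
$$\theta_n\coloneqq\frac{q^n-1}{q-1},\qquad \pi_n\coloneqq\frac{Q^n-1}{Q-1},\qquad [t]\coloneqq\{1,\ldots,t\}.$$
The trace and the norm of $\FQ/\Fq$ are $\Tr$ and $\N$. The symbol $\dim$ always denotes $\Fq$-dimension, $\langle\cdot\rangle$ denotes $\FQ$-span, and $v^\perp$ is taken with respect to the standard inner product of $V$. Points and lines of $\PG(k-1,Q)$ are identified with $\FQ$-subspaces of $V$.

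\section{One-weight codes, dual subspaces and defect}\label{sec:prel}

\subsection{Codes and linear sets}
Let $\C$ be a $k$-dimensional $\FQ$-linear code with generator matrix $G=(G_1\mid\ldots\mid G_t)$, where $G_i\in\FQ^{k\times n_i}$ and $n_i\geq1$. The \textbf{sum-rank weight} of $vG$ is $\sum_i\rk(vG_i)$, where $\rk$ is the dimension of the $\Fq$-span of the entries. The code is \textbf{one-weight} if this sum is the same for all $v\neq0$. It has \textbf{constant rank-profile} if even the multiset of the $\rk(vG_i)$ is the same for all $v\neq0$. It is \textbf{MSRD} if its minimum weight is $\sum_in_i-k+1$.

All codes are assumed \textbf{nondegenerate}: the $\Fq$-span $\U_i$ of the columns of $G_i$ has dimension $n_i$. The tuple $(\U_1,\ldots,\U_t)$ is a \textbf{system} of $\C$. By \cite[Theorem 3.7]{NSZ}, two codes are equivalent exactly when their systems differ by an element of $\GL(k,Q)$, a permutation of the blocks, and the multiplication of each $\U_i$ by a scalar in $\FQ^*$.

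For an $\Fq$-subspace $\W$ of $V$ and $v\in V$, set
$$w_\W(v)\coloneqq\dim\{\lambda\in\FQ\st\lambda v\in\W\}.$$
If $v\neq0$, this is the \textbf{weight} $w_\W(P)=\dim(\W\cap P)$ of the point $P=\langle v\rangle$. The points of positive weight form the \textbf{linear set} $L_\W$. Counting one-dimensional $\Fq$-subspaces of $\W$ gives
\begin{equation}\label{eq:count}
\sum_P\theta_{w_\W(P)}=\theta_{\dim\W}.
\end{equation}
We call $\W$ and $L_\W$ \textbf{scattered} if all points have weight at most one. In that case $\W\cap\lambda\W=\{0\}$ for $\lambda\in\FQ\setminus\Fq$, so $\dim\W\leq km/2$ when $m\geq2$; this is the bound of \cite{BL}.

The \textbf{dual subspaces} of $\C$ are
$$\W_i\coloneqq\{v\in V\st\Tr(v\cdot u)=0\text{ for all }u\in\U_i\},\qquad i\in[t].$$
They have dimensions $km-n_i$ and form the geometric dual used in \cite{BZ}. The entries of $vG_i$ span $\{v\cdot u\st u\in\U_i\}$, whose orthogonal complement for the trace form of $\FQ$ is $\{\lambda\st\lambda v\in\W_i\}$. Hence
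\begin{equation}\label{eq:rank}
\rk(vG_i)=n_i-\dim(\U_i\cap v^\perp)=m-w_{\W_i}(v).
\end{equation}

\subsection{Reduced codes and their defect}
The $i$-th block is a rank-metric simplex code precisely when $\U_i=V$, that is, $\W_i=\{0\}$.

\begin{definition}
A code is \textbf{reduced} if $n_i<km$ for all $i\in[t]$.
\end{definition}

\begin{proposition}\label{prop:dictionary}
Nonzero proper $\Fq$-subspaces $\W_1,\ldots,\W_t$ of $V$, with $t\geq1$, are the dual subspaces of a reduced one-weight code of dimension $k$ if and only if $\sum_iw_{\W_i}$ is constant on $V\setminus\{0\}$.
\end{proposition}
\begin{proof}
Necessity follows from \eqref{eq:rank}. Conversely, let the columns of $G_i$ be a basis of the orthogonal complement of $\W_i$ for the form $\Tr(v\cdot u)$. By \eqref{eq:rank}, all $vG$ with $v\neq0$ have the same weight. This weight is positive because $G\neq0$, so $G$ has rank $k$.
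\end{proof}

Thus a one-weight code either consists of simplex blocks only, or is a reduced one-weight code with some simplex blocks appended. Nothing is lost by considering reduced codes.

\begin{remark}\label{rem:restrict}
Let $\W_1,\ldots,\W_t$ be the dual subspaces of a reduced one-weight code, and let $V_0$ be an $\FQ$-subspace of $V$ of $\FQ$-dimension $h\geq2$. Discard those $\W_i\cap V_0$ that equal $\{0\}$ or $V_0$; their weights on $V_0\setminus\{0\}$ are constantly $0$ or $m$. If anything remains, Proposition \ref{prop:dictionary} gives a reduced one-weight code of dimension $h$ with at most $t$ blocks, the \textbf{restriction} to $V_0$. A restriction exists for every $2\leq h\leq k$: choose $V_0$ containing a nonzero vector of $\W_1$ and a vector outside $\W_1$.
\end{remark}

\begin{definition}
For $P=\langle v\rangle$ let $\delta_i(P)\coloneqq\min\{n_i,m\}-\rk(vG_i)$. The \textbf{defect} of a one-weight code is the constant $c\coloneqq\sum_i\delta_i(P)$.
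\end{definition}

By \eqref{eq:rank},
\begin{equation}\label{eq:delta}
\delta_i(P)=\dim(\U_i\cap v^\perp)\ \text{ if }n_i\leq m,\qquad \delta_i(P)=w_{\W_i}(P)\ \text{ if }n_i\geq m.
\end{equation}

\begin{lemma}\label{lem:mean}
For any block with $0<n_i<km$ we have
$$0<\sum_P\delta_i(P)\leq\begin{cases}\theta_{n_i}\pi_{k-1}&\text{if }n_i\leq m,\\ \theta_{km-n_i}&\text{if }n_i\geq m,\end{cases}$$
and $\delta_i$ is not constant. A reduced one-weight code satisfies $c\geq1$ and $t>c(q-1)$.
\end{lemma}
\begin{proof}
The right-hand side equals $\sum_P\theta_{\delta_i(P)}$. For $n_i\leq m$ this holds because every nonzero vector lies in $\pi_{k-1}$ hyperplanes, and for $n_i\geq m$ it is \eqref{eq:count}. Both inequalities follow. The right-hand side is at most $\theta_{(k-1)m}<\pi_k/(q-1)$. So the mean of the integer-valued function $\delta_i$ over the $\pi_k$ points lies strictly between $0$ and $1/(q-1)$. This gives the remaining claims.
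\end{proof}

\section{Two-dimensional one-weight codes}\label{sec:two}

In this section $k=2$. We first classify the families of $q-1$ disjoint scattered linear sets of rank $m$ on the projective line, and then reduce the coding problem to this one.

\subsection{Disjoint maximum scattered linear sets}
Such a family covers $(q-1)\theta_m=Q-1$ points, so it misses exactly two.

\begin{theorem}\label{thm:rigid}
Let $\X_1,\ldots,\X_{q-1}$ be scattered $m$-dimensional $\Fq$-subspaces of $\FQ^2$ with pairwise disjoint linear sets. Choose coordinates in which the two uncovered points are $\langle(1,0)\rangle$ and $\langle(0,1)\rangle$. Then
$$\X_i=\{(x,a_i\sigma_i(x))\st x\in\FQ\},$$
where each $\sigma_i$ generates $\Gal(\FQ/\Fq)$ and $\{\N(a_1),\ldots,\N(a_{q-1})\}=\Fq^*$.
\end{theorem}
\begin{proof}
Since $\X_i$ meets $\langle(0,1)\rangle$ trivially, it is the graph of an $\Fq$-linear map $f_i(x)=\sum_{j=0}^{m-1}f_{i,j}x^{q^j}$. Let $A_i=(f_{i,s-r}^{q^r})_{r,s\in\mathbb Z/m\mathbb Z}$ be its Dickson matrix, and put
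$$D_i\coloneqq\det\big(\diag(Y_0,\ldots,Y_{m-1})-A_i\big)\in\FQ[Y_0,\ldots,Y_{m-1}].$$
This polynomial has degree one in each variable, and the coefficient of $\Pi\coloneqq Y_0\cdots Y_{m-1}$ is $1$. An $\Fq$-linear map of $\FQ$ is bijective if and only if its Dickson matrix is nonsingular \cite[Chapter 7]{LN}. Apply this to $x\mapsto yx-f_i(x)$. We find that $D_i(y,y^q,\ldots,y^{q^{m-1}})$, which is monic of degree $\theta_m$ in $y$, vanishes at the $\theta_m$ elements $y$ with $\langle(1,y)\rangle\in L_{\X_i}$. These sets of roots partition $\FQ^*$. Therefore
$$\prod_{i=1}^{q-1}D_i(y,y^q,\ldots,y^{q^{m-1}})=y^{Q-1}-1\qquad\text{in }\FQ[y].$$
By uniqueness of base-$q$ expansions, the substitution $Y_j\mapsto y^{q^j}$ is injective on polynomials of degree at most $q-1$ in each variable. Hence
$$\prod_{i=1}^{q-1}D_i=\Pi^{q-1}-1=\prod_{b\in\Fq^*}(\Pi-b).$$
Each $\Pi-b$ is irreducible, being linear in $Y_0$ with coprime coefficients. Unique factorization gives $D_i=\Pi-b_i$, where $\{b_1,\ldots,b_{q-1}\}=\Fq^*$.

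Up to sign, the coefficients of $D_i$ are the principal minors of $A_i$. So $\det A_i\neq0$, and all principal minors of orders $1,\ldots,m-1$ vanish. Consider the directed graph on $\mathbb Z/m\mathbb Z$, loops allowed, whose arcs are the positions of the nonzero entries of $A_i$. It contains a cycle because $\det A_i\neq0$. A shortest cycle has no further arc among its vertices, so the principal minor on these vertices is nonzero. Thus this cycle has length $m$, and it is the whole graph. It follows that $f_i(x)=a_ix^{q^s}$ for some $s$ such that $r\mapsto r+s$ is an $m$-cycle, that is, $\gcd(s,m)=1$. Finally, $y=a_i$ is one of the roots above, so $\N(a_i)=b_i$.
\end{proof}

\begin{remark}
The new step is the factorization, which shows that each $L_{\X_i}$ is a fibre of the norm. That such a linear set is defined only by monomials is known; see \cite{CMP}, and \cite{Pay} for $q=2$. Principal minors of Dickson matrices are used to study linear sets in \cite{CMPe}.
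\end{remark}

\subsection{The extremal codes}

\begin{theorem}\label{thm:two}
A reduced one-weight code of dimension $2$ has $t\geq q+1$ blocks. If $q\geq3$ and $t\leq2q-2$, then $t=q+1$ and, up to equivalence, its system is $(\U_1,\ldots,\U_{q-1},\U_0,\U_\infty)$ with
\begin{gather*}
\U_i=\{(x,a_i\sigma_i(x))\st x\in\FQ\}\qquad(i\in[q-1]),\\
\U_0\in\{\Fq\times\{0\},\ \FQ\times\ker\Tr\},\qquad \U_\infty\in\{\{0\}\times\Fq,\ \ker\Tr\times\FQ\},
\end{gather*}
where the $a_i$ and $\sigma_i$ are as in Theorem \ref{thm:rigid}. Conversely, for every $q$ all these systems define reduced one-weight codes.
\end{theorem}
\begin{proof}
For an $\Fq$-subspace $\X$ of $\FQ^2$ let
$$\X^\star\coloneqq\{y\in\FQ^2\st\Tr(x_1y_2-x_2y_1)=0\text{ for all }x\in\X\}.$$
Then $\X^{\star\star}=\X$, and $\varphi(\X)^\star=\det(\varphi)^{-1}\varphi(\X^\star)$ for $\varphi\in\GL(2,Q)$. So applying $\star$ to some of the blocks is compatible with equivalence. The map $(v_1,v_2)\mapsto(-v_2,v_1)$ sends $\W_i$ to $\U_i^\star$ and $\langle v\rangle$ to $v^\perp$. Put $\X_i\coloneqq\U_i$ if $n_i\leq m$, and $\X_i\coloneqq\U_i^\star$ otherwise. Then $e_i\coloneqq\dim\X_i$ lies between $1$ and $m$, and \eqref{eq:delta} reads
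\begin{equation}\label{eq:line}
\delta_i(\langle v\rangle)=w_{\X_i}(v^\perp).
\end{equation}

If $c\geq2$, Lemma \ref{lem:mean} gives $t\geq2q-1\geq q+1$. Suppose that $c=1$. By \eqref{eq:line}, the $L_{\X_i}$ are scattered and partition $\PG(1,Q)$, so $\sum_i\theta_{e_i}=Q+1$. We now argue as in \cite[Section 7.1]{NSZ}. Reduction modulo $q$ gives $t\equiv1\pmod q$. Since $t>q-1$, we get $t\geq q+1$.

Now let $q\geq3$ and $t\leq2q-2$. Then $c=1$, $t=q+1$ and $\sum_iq^{e_i}=(q-1)Q+2q$. If at most $q-2$ of the $e_i$ were equal to $m$, this sum would be at most $(q-2)Q+3Q/q\leq(q-1)Q$. So $q-1$ of the $e_i$ equal $m$, and then the other two equal $1$. Theorem \ref{thm:rigid} applies to the former blocks, for which $\X_i=\U_i$. The other two $\X_i$ lie in the uncovered points, so up to scalars they are $\Fq\times\{0\}$ and $\{0\}\times\Fq$. Their images under $\star$ are $\FQ\times\ker\Tr$ and $\ker\Tr\times\FQ$.

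For the converse, $x\mapsto\sigma_i(x)/x$ maps $\FQ^*$ onto $\ker\N$ with kernel $\Fq^*$. Hence $L_{\U_i}$ is scattered and equals $\{\langle(1,y)\rangle\st\N(y)=\N(a_i)\}$. By \eqref{eq:line}, the $\delta_i$ add up to $1$ at every point.
\end{proof}

\begin{remark}
The MSRD codes in the list are those with $\dim\U_0=\dim\U_\infty=1$. This answers the first question of \cite[Problem 8.1]{NSZ} for $q\geq3$. The doubly-extended linearized Reed-Solomon codes are the ones with $\sigma_1=\ldots=\sigma_{q-1}$, and for $q,m\geq3$ there are others. Indeed, an equivalence between two MSRD codes of the list preserves the pair $\{\langle(1,0)\rangle,\langle(0,1)\rangle\}$. It is therefore diagonal or antidiagonal, and it preserves all the $\sigma_i$ or inverts all of them.
\end{remark}

\section{Constant rank-profile codes}\label{sec:profile}

For these codes we can bound the number of blocks in every dimension. The proof passes to a multifold vector space partition in the sense of \cite{ESSSV}, and uses a hyperplane count that is standard for such partitions; see e.g.\ \cite{LH}.

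\begin{theorem}\label{thm:profile}
A reduced constant rank-profile code of dimension $k$ has
$$t\geq(q-1)\frac{q^{\lceil km/2\rceil}+1}{q^m-1}.$$
\end{theorem}
\begin{proof}
Let $K\coloneqq km$. Consider the $T\coloneqq t\theta_m$ subspaces $Z=\lambda^{-1}\W_i$, listed with multiplicity, where $i\in[t]$ and $\lambda$ runs over representatives of $\FQ^*/\Fq^*$. A vector $v\neq0$ lies in $\sum_i\theta_{w_{\W_i}(v)}$ of them. By \eqref{eq:rank} and the hypothesis, this number is a constant $\mu\geq1$.

Let $a$ be the largest dimension of a $Z$, so that $1\leq a<K$. Take an $\Fq$-hyperplane $H$ of $V$ containing a $Z$ of dimension $a$. Counting all nonzero vectors, and then the vectors outside $H$, we obtain
$$\sum_Z|Z|=\mu(q^K-1)+T,\qquad\sum_{Z\not\subseteq H}|Z|=\mu q^K.$$
Hence $T=\mu+\sum_{Z\subseteq H}|Z|>q^a$. The first equation also gives $T\geq(q^K-1)/(q^a-1)>q^{K-a}$. Thus $T\geq q^{\lceil K/2\rceil}+1$.
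\end{proof}

For $m\geq2$, a partition of $\PG(k-1,Q)$ into $t$ scattered linear sets $L_{\W_i}$ defines a reduced code with $t$ blocks and constant rank-profile $(m,\ldots,m,m-1)$. This follows from Proposition \ref{prop:dictionary} and \eqref{eq:rank}; the construction is due to \cite{BZ}.

\begin{remark}\label{rem:baer}
Let $m=2$, let $k$ be odd and identify $V$ with $\F_{q^{2k}}$. The subspaces $a\F_{q^k}$, with $a$ running over coset representatives of $\F_{q^k}^*\F_{q^2}^*$, give the classical partition into $(q^k+1)/(q+1)$ Baer subgeometries. The corresponding codes (see \cite{SZ,BZ}) attain the bound of Theorem \ref{thm:profile}.
\end{remark}

For even $k$ we come close to the bound for all $m\geq2$, using linear sets of pseudoregulus type \cite{LMPT}. Families of disjoint maximum scattered linear sets also appear in \cite{SZ,SS,Gia}.

\begin{theorem}\label{thm:partition}
Let $m\geq2$ and $h\geq1$. The least number $t$ of blocks of a reduced constant rank-profile code of dimension $2h$ satisfies
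$$(q-1)\pi_h<t\leq(q-1)\pi_h\big(1+8Q^{-\lfloor h/2\rfloor}\big).$$
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{thm:profile}. Let $p(j)$ be the least number of scattered linear sets partitioning $\PG(j-1,Q)$. Then $p(1)=1$, and $p(j)\leq p(j+1)$ by intersecting with a hyperplane.

Write $V=\F_{Q^h}\times\F_{Q^h}$. The group $\{\lambda^{q-1}\st\lambda\in\FQ^*\}$ has index $(q-1)\pi_h$ in $\F_{Q^h}^*$. For $a$ in a set of coset representatives, let $\W_a\coloneqq\{(x,ax^q)\st x\in\F_{Q^h}\}$. If $xy\neq0$ and $\lambda\in\FQ^*$, then $\lambda(x,y)\in\W_a$ means $\lambda^{q-1}=y/(ax^q)$. This equation is solvable for exactly one $a$, and then it has $q-1$ solutions. So the $L_{\W_a}$ are scattered and partition the complement of the two disjoint subspaces $x=0$ and $y=0$. Therefore
\begin{equation}\label{eq:rec}
p(2h)\leq(q-1)\pi_h+2p(h).
\end{equation}
We claim that $p(j)\leq2qQ^{\lceil j/2\rceil-1}$. This holds for $j\leq2$, as $p(2)\leq q+1$. For $j\geq3$ let $r\coloneqq\lceil j/2\rceil$, so that $2\leq r<j$. By \eqref{eq:rec}, induction and $Q\geq4$,
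$$p(j)\leq p(2r)\leq qQ^{r-1}+4qQ^{r-2}\leq2qQ^{r-1}.$$
The claim gives $2p(h)\leq8(q-1)\pi_hQ^{-\lfloor h/2\rfloor}$, and we conclude by \eqref{eq:rec}, since $t\leq p(2h)$.
\end{proof}

\section{One-weight codes of dimension at least three}\label{sec:three}

We return to arbitrary one-weight codes and start with $k=3$. We regard $\delta_i$ as a function of the line $\ell=v^\perp$ of $\PG(2,Q)$. A block is \textbf{square} if $n_i=m$. Let $S$ be the set of indices of the square blocks, and $s\coloneqq|S|$. Since $\theta_{m-1}(Q+1)\leq\theta_{2m-1}$, Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:plane}
\sum_\ell\delta_i(\ell)\leq\theta_{2m}\quad(i\in S),\qquad\sum_\ell\delta_i(\ell)\leq\theta_{2m-1}<\frac{\theta_m(Q+1)}q\quad(i\notin S).
\end{equation}
These sums add up to $c\pi_3$. Without square blocks this already yields $t>q^2-q$. The next lemma controls the square blocks by a second moment estimate.

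\begin{lemma}\label{lem:moment}
Let $q\geq3$ and $m\geq2$. A reduced one-weight code of dimension $3$ and defect $c$ has $t>(q-1)(q-1+c/2)$.
\end{lemma}
\begin{proof}
For $i\in S$ write $w_i\coloneqq w_{\U_i}$ and define
$$M_i\coloneqq\sum_Pw_i(P),\qquad A_i(\ell)\coloneqq\sum_{P\in\ell}w_i(P),\qquad B_i(\ell)\coloneqq\sum_{\substack{P,R\in\ell\\P\neq R}}w_i(P)w_i(R),$$
where the last sum is over ordered pairs. Put $M\coloneqq\sum_{i\in S}M_i$ and $A\coloneqq\sum_{i\in S}A_i$. By \eqref{eq:count}, $M_i\leq\theta_m$. Since $\delta_i(\ell)=\dim(\U_i\cap\ell)$, we have $\delta_i\leq A_i$, and these two functions vanish on the same lines.

Let $\gamma\coloneqq(q-1)/(2q)\geq1/3$. We claim that on every line with $\delta_i>0$,
\begin{equation}\label{eq:local}
A_i^2/\delta_i\leq A_i+\gamma B_i.
\end{equation}
Every point of the line has weight at most $\delta_i$, so $A_i^2\leq\delta_iA_i+B_i$. This proves \eqref{eq:local} if $B_i=0$ or $\delta_i\geq3$. Otherwise $\U_i\cap\ell$ has dimension two and spans $\ell$, so it defines $q+1$ points of weight one. Then $A_i=q+1$ and $B_i=q(q+1)$, and \eqref{eq:local} is an equality.

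As $\sum_{i\in S}\delta_i\leq c$, the Cauchy-Schwarz inequality and \eqref{eq:local} give, on every line,
\begin{equation}\label{eq:cs}
A^2\leq c\Big(A+\gamma\sum_{i\in S}B_i\Big).
\end{equation}
A point lies on $Q+1$ lines and two points lie on one line. Hence $\sum_\ell A(\ell)=M(Q+1)$ and
\begin{align*}
\sum_\ell A(\ell)^2&=M^2+Q\sum_P\Big(\sum_{i\in S}w_i(P)\Big)^2\geq M(M+Q),\\
\sum_\ell B_i(\ell)&=M_i^2-\sum_Pw_i(P)^2\leq M_i(\theta_m-1).
\end{align*}
Sum \eqref{eq:cs} over all lines and use $\gamma(\theta_m-1)=(Q/q-1)/2$. We get the following bound, which is trivial if $M=0$:
$$M\leq(c-1)Q+\frac c2\Big(\frac Qq+1\Big).$$
Since $m\geq2$, we have $(q-1)(Q/q+1)<Q$, and so
\begin{equation}\label{eq:M}
(q-1)M<(q-1)(c-1)Q+cQ/2.
\end{equation}
On the other hand, $\delta_i\leq A_i$ and \eqref{eq:plane} give
$$cQ(Q+1)<c\pi_3\leq M(Q+1)+(t-s)\frac{\theta_m(Q+1)}q.$$
As $s\theta_m\geq M$, this implies $cqQ<(q-1)M+t\theta_m$. By \eqref{eq:M}, $t\theta_m>Q(q-1+c/2)$. The lemma follows from $\theta_m<Q/(q-1)$.
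\end{proof}

\begin{theorem}\label{thm:three}
A reduced one-weight code of dimension $k\geq3$ has $t\geq q^2-q+1$ blocks. Equality holds if and only if $k=3$, $m=2$ and $L_{\W_1},\ldots,L_{\W_t}$ are Baer subplanes partitioning $\PG(2,q^2)$. Such codes exist for every $q$.
\end{theorem}
\begin{proof}
A partition into Baer subplanes has $q^2-q+1$ members, and one exists by Remark \ref{rem:baer}. We assume $t\leq q^2-q+1$ and show that the code is of this kind. If $m=1$, all ranks are $0$ or $1$, so the rank-profile is constant and Theorem \ref{thm:profile} gives $t\geq q^2+1$. Hence $m\geq2$.

Let first $k=3$. We distinguish three cases.

\underline{$c\geq3$:} If $q=2$, Lemma \ref{lem:mean} gives $t>3$. If $q\geq3$, Lemma \ref{lem:moment} gives $t>q^2-q+(q-1)/2\geq q^2-q+1$. Both contradict our assumption.

\underline{$c=2$:} By \eqref{eq:plane},
\begin{equation}\label{eq:c2}
2\pi_3\leq s\,\theta_{2m}+(q^2-q+1-s)\,\theta_{2m-1}.
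\end{equation}
The right-hand side increases with $s$. For $s=q-1$ it is less than $Q^2\big(1+\frac{q^2-2q+2}{q^2-q}\big)\leq2Q^2$. So $s\geq q\geq2$.

Every line satisfies $\sum_{i\in S}\dim(\U_i\cap\ell)\leq2$, so every point satisfies $\sum_{i\in S}w_{\U_i}(P)\leq2$. Suppose equality holds at $P$. Since $sm>2$, some square block has a vector outside $P$, and the line joining it to $P$ has sum at least $3$. This is impossible, so the square blocks define disjoint scattered linear sets.

Fix $j\in S$ and $P\in L_{\U_j}$. Exactly $\theta_{m-1}$ lines through $P$ meet $\U_j$ in dimension two, and they contain no point of another square block. Each remaining line through $P$ contains at most one such point. Therefore
$$\theta_{m-1}+(s-1)\theta_m\leq Q+1=(q-1)\theta_m+2.$$
(This is the projection count for MSRD codes; compare \cite{AZ}.) As $s\geq q$ and $\theta_2\geq3$, it forces $s=q$ and $m=2$. Now \eqref{eq:c2} reads
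$$2(q^4+q^2+1)\leq q\theta_4+(q-1)^2\theta_3=2q^4+q^2+1,$$
a contradiction.

\underline{$c=1$:} If $2\leq n_i\leq m$, a line containing two $\Fq$-independent vectors of $\U_i$ has $\delta_i\geq2$. So each block is of one of two types. Either $n_i=1$ and $\sum_\ell\delta_i(\ell)=Q+1$, or $n_i>m$, the subspace $\W_i$ is scattered and $\sum_\ell\delta_i(\ell)=\theta_{\dim\W_i}\leq\theta_{\lfloor3m/2\rfloor}$.

If $m\geq3$, both quantities are at most $\theta_{2m-2}$. Then $t\geq\pi_3/\theta_{2m-2}>q^2(q-1)\geq q^2$, a contradiction. So $m=2$, and $\pi_3=(q^2-q+1)\theta_3$. Each block contributes at most $\theta_3$, with equality only if $\W_i$ is scattered of dimension $3$. Hence $t=q^2-q+1$ and all the $\W_i$ are of this form. A scattered subspace contained in a line has dimension at most $2$, so the $L_{\W_i}$ are Baer subplanes. They partition the plane because $c=1$.

It remains to exclude $k\geq4$. Apply the case $k=3$ to a three-dimensional restriction (Remark \ref{rem:restrict}). It shows that $m=2$, that no block is discarded, and that the constant $\sum_iw_{\W_i}$ is $1$. Since this constant is odd, no $V_0$ can have all the $\W_i\cap V_0$ equal to $\{0\}$ or $V_0$. So the restriction to \emph{every} three-dimensional $\FQ$-subspace $V_0$ exists, and the case $k=3$ gives $\dim(\W_1\cap V_0)=3$. Take a four-dimensional $\FQ$-subspace $V_1$. Then $\W_1\cap V_1$ is a nonzero proper $\Fq$-subspace of $V_1$ meeting all $\FQ$-hyperplanes of $V_1$ in the same dimension. By \eqref{eq:rank}, a block with this column span would have constant rank, contradicting Lemma \ref{lem:mean}.
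\end{proof}

Since $q^2-q+1\geq2q-1\geq q+1$, we can drop the hypothesis on the dimension from Theorem \ref{thm:two}.

\begin{corollary}
Let $\C$ be a one-weight code of dimension $k\geq2$. If $\C$ has at most $q$ blocks, then all of them are rank-metric simplex codes. If $q\geq3$ and $\C$ is reduced with at most $2q-2$ blocks, then $k=2$ and $\C$ is equivalent to one of the codes in Theorem \ref{thm:two}.
\end{corollary}

\section{An orbital construction for \texorpdfstring{$q=2$}{q=2}}\label{sec:binary}

In this section $q=2$. The orbital construction of \cite[Section 6]{NSZ} uses a group that is transitive on the points. We use instead several orbits of a small unipotent group, with suitable multiplicities.

\subsection{A partition of the projective line}
The following lemma extends the idea behind the $2$-fold linearized Reed-Solomon codes of \cite[Theorem 7.5]{NSZ}, which correspond to $|\Lambda|=2$.

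\begin{lemma}\label{lem:gadget}
Let $\FQ=\cH\oplus\Lambda$ as $\F_2$-spaces. For $\lambda\in\Lambda$ let $\X_\lambda\coloneqq\{(x,x^2+\lambda x)\st x\in\cH\}$. Then $\sum_{\lambda\in\Lambda}w_{\X_\lambda}$ equals $0$ at $\langle(0,1)\rangle$ and at the points $\langle(1,y)\rangle$ with $y\in\Lambda$, and it equals $1$ at all other points of $\PG(1,Q)$.
\end{lemma}
\begin{proof}
No $\X_\lambda$ meets $\langle(0,1)\rangle$ nontrivially. For $x\neq0$ we have $x(1,y)\in\X_\lambda$ if and only if $x\in\cH$ and $y=x+\lambda$. There is exactly one such pair $(x,\lambda)$ if $y\notin\Lambda$, and none if $y\in\Lambda$.
\end{proof}

We will take cones over this configuration. A cone has too much weight on its vertex, but it leaves $|\Lambda|+1$ subspaces uncovered. When $|\Lambda|\geq4(m+1)$, the uncovered subspaces of some cones can absorb the vertices of others.

\subsection{Codes with polynomially many blocks}

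\begin{theorem}\label{thm:binary}
Let $q=2$, $m\geq6$ and $k\geq2$. There is a reduced one-weight code of dimension $k$ with at most $(8m+8)^{(k^3+5k)/6}$ blocks.
\end{theorem}
\begin{proof}
Let $s=2^e$ be the power of two with $4(m+1)\leq s<8(m+1)$. Since $m\geq6$, we have $e<m$. Write $\FQ=\F_2(\alpha)$, and for $j\geq1$ let $\Lambda_j$ be the $\F_2$-span of $1,\alpha,\ldots,\alpha^{j(e-1)}$. Then $\Lambda_i\Lambda_j\subseteq\Lambda_{i+j}$ and $|\Lambda_j|\leq s^j$. The space $\Lambda\coloneqq\Lambda_1$ has exactly $s$ elements. Fix a complement $\cH\neq\{0\}$ of $\Lambda$ in $\FQ$.

Let $b_1,\ldots,b_k$ be a basis of $V$. Let $\G$ be the set of $\FQ$-linear maps $g$ of $V$ with
$$g(b_i)\in b_i+\sum_{j>i}\Lambda_{j-i}b_j\qquad\text{for all }i\in[k].$$
These maps are invertible and $\G$ is closed under composition. So $\G$ is a subgroup of $\GL(k,Q)$, of order at most $\prod_{i<j}s^{j-i}=s^{\binom{k+1}3}$. For $j\in[k-1]$ and $\lambda\in\Lambda$, it contains the map $\tau_{j,\lambda}$ that sends $b_j$ to $b_j+\lambda b_{j+1}$ and fixes the other basis vectors.

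Put $E_j\coloneqq\langle b_1,\ldots,b_j\rangle$ for $0\leq j\leq k$. For $j\in[k-1]$ put
$$E_j'\coloneqq E_{j-1}\oplus\langle b_{j+1}\rangle,\qquad\W_j\coloneqq E_{j-1}\oplus\{xb_j+x^2b_{j+1}\st x\in\cH\}.$$
Writing $\one_E$ for the indicator function of $E$, we claim that on $V$
\begin{equation}\label{eq:cone}
\sum_{\lambda\in\Lambda}w_{\tau_{j,\lambda}(\W_j)}+\sum_{\lambda\in\Lambda}\one_{\tau_{j,\lambda}(E_j)}+\one_{E_j'}=\one_{E_{j+1}}+(m+1)s\,\one_{E_{j-1}}.
\end{equation}
Outside $E_{j+1}$ both sides vanish. On $E_{j-1}$ both equal $ms+s+1$. On $E_{j+1}\setminus E_{j-1}$ both equal $1$, by Lemma \ref{lem:gadget} applied in $E_{j+1}/E_{j-1}$. This proves the claim.

Define
$$R_j\coloneqq\sum_{g\in\G}w_{g(\W_j)},\qquad F_j\coloneqq\sum_{g\in\G}\one_{g(E_j)},\qquad F_j'\coloneqq\sum_{g\in\G}\one_{g(E_j')}.$$
Apply $g$ to all subspaces in \eqref{eq:cone} and sum over $g\in\G$. Since $\G\tau_{j,\lambda}=\G$, we obtain
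\begin{equation}\label{eq:orbit}
sR_j+sF_j+F_j'=F_{j+1}+(m+1)sF_{j-1}\qquad(j\in[k-1]).
\end{equation}
On $V\setminus\{0\}$ we have $F_0=0$ and $F_k=|\G|$.

Let $\rho\coloneqq2(m+1)\leq s/2$. Put $y_j\coloneqq\rho^{k-1-j}$ for $j\in[k-1]$, and $y_0=y_k\coloneqq0$. For $j\in[k-1]$, the integer
$$z_j\coloneqq sy_j-y_{j-1}-(m+1)sy_{j+1}$$
satisfies $sy_j\geq z_j\geq y_j(s-\rho-s/2)\geq0$. Multiply \eqref{eq:orbit} by $my_j$ and sum over $j$. This gives
\begin{equation}\label{eq:total}
\sum_{j=1}^{k-1}\big(msy_jR_j+y_j\,mF_j'+z_j\,mF_j\big)=m|\G|\qquad\text{on }V\setminus\{0\}.
\end{equation}

For every $g\in\G$ and $j\in[k-1]$, take $msy_j$ copies of $g(\W_j)$, $y_j$ copies of $g(E_j')$ and $z_j$ copies of $g(E_j)$. All these are nonzero proper $\F_2$-subspaces of $V$. An $\FQ$-subspace $E$ has $w_E=m\one_E$, so by \eqref{eq:total} their weights add up to $m|\G|$ at every point. By Proposition \ref{prop:dictionary}, they are the dual subspaces of a reduced one-weight code of dimension $k$. Its number of blocks is at most
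$$|\G|\,\big((m+1)s+1\big)\sum_{j=1}^{k-1}y_j\leq s^{\binom{k+1}3}\cdot\frac{s^2}2\cdot2s^{k-2}=s^{(k^3+5k)/6},$$
and $s<8m+8$.
\end{proof}

Every block has length less than $km$, so for fixed $k$ the total length of these codes is also polynomial in $m$. For $q=2$ the right-hand side of \eqref{eq:intro} exceeds $2^{(k-2)m/2}$, which gives the following.

\begin{corollary}\label{cor:false}
Let $q=2$ and $k\geq3$. For all sufficiently large $m$ there are reduced one-weight codes of dimension $k$ that violate \eqref{eq:intro}.
\end{corollary}

\begin{remark}
Groups of unitriangular matrices whose entries are polynomials, with degrees bounded by the distance from the diagonal, occur in the coset complexes of Kaufman and Oppenheim \cite{KO}. Here they provide a small group even when $\FQ$ has no subfield of suitable size.
\end{remark}

\section{Conclusions and open problems}\label{sec:end}

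We have shown that a reduced one-weight code needs $q+1$ blocks in dimension two and $q^2-q+1$ blocks in higher dimension. Both bounds are attained for every $q$, and we have described the extremal codes except when $q=k=2$. For constant rank-profile codes of even dimension we have found the least number of blocks asymptotically. We have not determined the least number of blocks of a one-weight code for every triple $(q,m,k)$, and Corollary \ref{cor:false} shows that it is not governed by \eqref{eq:intro} in general. The following questions remain.

\begin{open}
Does \eqref{eq:intro} hold for all reduced one-weight codes when $q\geq3$? Lemma \ref{lem:gadget} relies on the additivity of $x\mapsto x^{q-1}$, which is special to $q=2$.
\end{open}

\begin{open}
For $q=2$ and fixed $k\geq3$, does the least number of blocks of a reduced one-weight code tend to infinity with $m$?
\end{open}

\begin{open}
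Classify the $2$-dimensional one-weight codes with three blocks for $q=2$. Theorem \ref{thm:rigid} covers the block lengths $(m,1,1)$, but not $(m-1,m-1,2)$.
\end{open}

\begin{open}
Is Theorem \ref{thm:profile} asymptotically sharp for odd $k$ and $m\geq3$?
\end{open}

\end{document}
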